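\documentclass[DIV=15]{scrartcl}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DQ}{\mathbb{DH}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rlgcd}{realgcd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\crc}{circ}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\setkomafont{title}{\normalfont\bfseries}
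\setkomafont{sectioning}{\normalfont\bfseries}

\title{Factorization Criteria for Arbitrary Motion Polynomials and Dual Quaternion Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine which motion polynomials are products of linear motion
  polynomials. Li, Schr\"ocker, Skopenkov, and Scharler did this for
  polynomials that are bounded, reduced, and monic; we need none of these
  assumptions. We then drop the Study condition as well and characterize all
  products of linear dual quaternion polynomials. Both criteria are explicit and
  their proofs are constructive. As consequences, we find all real co-factors
  that make a motion polynomial factorizable, which answers a question of the
  same authors, the least degree of a quaternion co-factor, and the least number
  of linear factors needed to generate a given bounded rational trajectory.
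\end{abstract}

\section{Introduction}
\label{sec:introduction}

A rational rigid body motion can be encoded by a \emph{motion polynomial,} a
polynomial over the dual quaternions whose norm is real and nonzero. Linear
motion polynomials encode rotations and translations, so a factorization into
linear factors yields an open chain of joints that performs the motion.
Heged\"us, Schicho, and Schr\"ocker \cite{hss} proved that generic motion
polynomials have such factorizations. Non-generic ones may have none. For bounded
motions this can be repaired by multiplying with a real polynomial
\cite{gallet,lss-jsc} or, if only one trajectory matters, with a quaternion
polynomial \cite{lss-kempe}. Each additional degree costs an additional joint.

To describe what is known, let $M=P+\eps D\in\DQ[t]$ with $P,D\in\HH[t]$ and
$P\neq0$. Write $\nu(A)=AA^*$ for the norm and $\rlgcd$ for the monic real common
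divisor of maximal degree. Put $c=\rlgcd(P)$ and $P=cQ$, and define
\begin{equation}
  \label{eq:data}
  r=\rlgcd(c,D),\qquad g=\rlgcd(c,Q^*D,DQ^*),\qquad
  X=\frac{DP^*}{\nu(P)},\qquad \Phi=\frac{r\,\nu(D)}{cg}.
\end{equation}
The polynomial $M$ is \emph{reduced} if $r=1$. A monic reduced motion polynomial
is \emph{bounded} if $c$ has no real zero.

Li, Schr\"ocker, Skopenkov, and Scharler \cite[Theorem~1]{lsss} proved that a
bounded, reduced, monic motion polynomial is a product of monic linear motion
polynomials if and only if $cg$ divides $\nu(D)$. For the same class they showed
that $Mg'$ is always such a product, where $g'$ is the denominator of
$\nu(D)/(cg)$ \cite[Corollary~3]{lsss}. They asked whether $g'$ divides every real
co-factor with this property, and what happens for non-reduced polynomials. For
unbounded polynomials, multiple real zeros of $c/r$ are a known obstruction
\cite[Proposition~1]{lsss}, and in their absence some real co-factor exists
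\cite[Theorem~7]{lss-survey}. Our first result is a criterion for all motion
polynomials. By a pole of $X$ we mean a pole of one of its four coordinate
functions.

\begin{thm}
  \label{th:motion}
  A non-constant motion polynomial $M$ is a product of linear motion polynomials
  if and only if
  \begin{enumerate}
  \item[\textup{(i)}] $X$ has at most simple poles on $\R\cup\{\infty\}$, and
  \item[\textup{(ii)}] $\Phi$ has no pole in $\CC\setminus\R$.
  \end{enumerate}
  In this case there is a factorization with $\deg M$ factors, and they can be
  taken monic if $M$ is monic.
\end{thm}

Condition (i) says that $c/r$ has no multiple real zero and
$\deg D\le\deg P+1$. If $M$ is monic and $c$ has no real zero, the criterion reads
$cg\mid r\,\nu(D)$; the case $r=1$ is the theorem of \cite{lsss}.

The remaining hypothesis is the Study condition that the norm be real. Linear
polynomials that violate it describe vertical Darboux motions. Siegele, Pfurner,
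and Schr\"ocker \cite[Theorem~3.5]{sps} characterized the products of arbitrary
linear polynomials under the genericity assumption $c=1$, and they also discussed
real linear factors of $c$. Zeros and factorizations in this generality are a
subject of current work \cite{binosi}. We remove the genericity assumption.

\begin{thm}
  \label{th:general}
  A non-constant polynomial $M=P+\eps D\in\DQ[t]$ with $P\ne0$ is a product of
  linear polynomials in $\DQ[t]$ if and only if \textup{(i)} holds and, at every
  $z\in\CC\setminus\R$,
  \begin{enumerate}
  \item[\textup{(iii)}] $X+X^*$ has at most a simple pole, and
  \item[\textup{(iv)}] $\Phi$ has no pole or $\nu(D)/\nu(P)$ has at most a double pole.
  \end{enumerate}
  In this case there is a factorization with $\deg M$ factors, and they can be
  taken monic if $M$ is monic.
\end{thm}

If $P=0$, a factorization always exists because $D$ splits into linear factors in
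$\HH[t]$. Thus Theorem~\ref{th:general} completes the answer for the whole ring
$\DQ[t]$.

The proofs have two steps. In Section~\ref{sec:walks} we show that $M$ factors
precisely if (i) holds and, for each non-real zero of $\nu(P)$, a certain tree
contains a suitable walk of prescribed length. In Section~\ref{sec:shortest} we
compute the length of the shortest suitable walk. The two theorems follow in
Sections~\ref{sec:motion} and~\ref{sec:general}. Section~\ref{sec:cofactors}
answers the questions of \cite{lsss} on co-factors and shows that the open chains
in the Kempe linkages of \cite{lss-kempe} have the least possible number of linear
factors.

Several ingredients have precedents. The tree is the Bruhat--Tits tree
\cite{serre}, whose relation to the factorization of integer quaternions is
classical; see \cite{lps}. Different zeros of the norm are treated separately in
\cite[Proposition~3]{lsss} and, for curves on classical groups, in
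\cite{liye,lly}. That the dual parts of the factors solve a linear problem once
the primal parts are fixed is used for planar motions in \cite{gallet}. Our lower
bound attaches one linear factor at a time, as does the second proof in
\cite{lsss}. Apart from basic facts on quaternion polynomials and on the tree, no
earlier result is used in the proofs.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\HH$ for the quaternions and $\DQ=\HH[\eps]/(\eps^2)$ for the dual
quaternions. Both $\eps$ and $t$ are central, and $^*$ is quaternion conjugation.
The algebra $\HH(t)=\HH\otimes_\R\R(t)$ is a division algebra, with
$A^{-1}=A^*/\nu(A)$. In the notation \eqref{eq:data} we have $X=DP^{-1}$ and
\[
  M=(1+\eps X)P,\qquad \nu(M)=\nu(P)\bigl(1+\eps(X+X^*)\bigr).
\]
So $M$ is a motion polynomial if and only if $X$ is \emph{vectorial,} that is,
$X+X^*=0$. Products are computed by
\begin{equation}
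  \label{eq:product}
  (1+\eps X_1)P_1\,(1+\eps X_2)P_2=\bigl(1+\eps(X_1+P_1X_2P_1^{-1})\bigr)P_1P_2 .
\end{equation}

Identify $\HH$ with the complex matrices
$\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$. Then
$\HH(t)\subset M_2(\CC(t))$, with $\nu(Y)=\det Y$ and $Y+Y^*=\tr Y$. Fix a point
$z$ in the open upper half-plane. Put $s=t-z$ and $N=(t-z)(t-\bar z)$, let $v$ be
the order of vanishing at $z$, and let $\cO=\{h\in\CC(t): v(h)\ge0\}$. For a matrix
$Y$, let $v(Y)$ be the least order of an entry. Since $1,\qi,\qj,\qk$ form a basis
of $M_2(\CC)$, an element of $\HH(t)$ lies in $M_2(\cO)$ if and only if it has no
pole at $z$, and then it has none at $\bar z$. For $A\in\HH[t]$, the number $v(A)$
is the exponent of the highest power of $N$ dividing $A$. All of the following
objects depend on $z$, which we usually omit from the notation.

We recall the tree of lattices \cite[Chapter~II, \S1.1]{serre}. A \emph{lattice}
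is the $\cO$-span of a basis of $\CC(t)^2$. The vertices are the classes
$[\Lambda]$ of lattices up to scalar multiples. Two vertices are adjacent if they
have representatives $\Lambda'\subset\Lambda$ with $\dim_\CC\Lambda/\Lambda'=1$.
This graph is a tree on which $GL_2(\CC(t))$ acts, and the neighbors of $[\Lambda]$
correspond to the lines in $\Lambda/s\Lambda\cong\CC^2$. A basis $b_1,b_2$
determines a path
\[
  x_j=[\Lambda_j],\qquad \Lambda_j=\cO b_1+\cO s^jb_2\qquad(j\in\mathbb Z).
\]
For vertices $x,y$ at distance $d$ there is an \emph{adapted} basis, meaning one
with $x=x_0$ and $y=x_d$. Put $o=[\cO^2]$. If $v(A)=0$ and $\det A\neq0$, the
distance from $o$ to $Ao$ is $v(\det A)$. A \emph{walk} of length $n$ is a sequence
$W=(w_0,\dots,w_n)$ in which consecutive vertices are adjacent; it may revisit
vertices.

For vertices $x,y$ choose representatives with $\Lambda_y\subset\Lambda_x$ and
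$\Lambda_y\not\subset s\Lambda_x$. For $Y\in M_2(\CC(t))$ and a walk $W$ define
\begin{gather*}
  \cH(x,y)=\{Y: Y\Lambda_y\subset\Lambda_x\},\qquad \cE(x)=\cH(x,x),\qquad
  f_Y(x)=\inf\{j\in\mathbb Z: s^jY\in\cE(x)\},\\
  \cA(W)=\sum_{i=0}^n\cE(w_i),\qquad
  \cB(W)=\cE(w_0)+\sum_{i=1}^n\cH(w_{i-1},w_i).
\end{gather*}
These definitions are compatible with the group action, which on matrices is
conjugation. Express $Y$ in a basis $b_1,b_2$ and let
\[
  \alpha=-v(Y_{11}),\qquad\beta=-v(Y_{12}),\qquad\gamma=-v(Y_{21}),\qquad\delta=-v(Y_{22})
\]
be the pole orders of its entries, with the value $-\infty$ for a zero entry. For
$d\ge0$ one reads off
\begin{align}
  f_Y(x_j)&=\max(\alpha,\delta,\beta-j,\gamma+j),\label{eq:f}\\
  Y\in\cH(x_0,x_d)&\iff \alpha,\gamma\le0\ \text{ and }\ \beta,\delta\le d,\label{eq:H}\\
  Y\in\cE(x_0)+\cE(x_d)&\iff \alpha,\gamma,\delta\le0\ \text{ and }\ \beta\le d.\label{eq:E}
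\end{align}
Hence $\cE(x)+\cE(y)\subset\cH(x,y)$, and these two modules have the same
traceless elements. In particular, $\cA(W)\subset\cB(W)$. Elements of $\cA(W)$ have
trace in $\cO$. A traceless element of $\cA(W)$ is a sum of traceless elements of
the $\cE(w_i)$, as one sees by subtracting half the trace from each summand. We
denote the identity matrix by $I$ and the matrix units by $E_{ij}$.

\begin{lem}
  \label{lem:realize}
  \textup{(a)} For each neighbor $w$ of $o$ there is $p\in\HH$ with
  $\nu(t-p)=N$ and $(t-p)o=w$.

  \textup{(b)} Let $z_1,\dots,z_h$ be distinct points of the upper half-plane, with
  quadratic polynomials $N_1,\dots,N_h$. Suppose that the tree at $z_i$ contains a
  walk of length $n_i$ from $o$ to $y_i$. Then there is a monic $T\in\HH[t]$ with
  $\nu(T)=\prod_i N_i^{n_i}$ and $To=y_i$ at each $z_i$.
\end{lem}

\begin{proof}
  (a) Choose $U\in SU(2)\subset\HH$ whose first column spans the line
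  corresponding to $w$, and take $p=U\diag(\bar z,z)U^{-1}$.

  (b) Use induction on $\sum n_i$, starting with $T=1$. If, say, $n_1>0$, choose
  $t-p$ by (a) for the first step of the first walk. Delete this step and apply
  $(t-p)^{-1}$ to all walks. The new walks start at $o$, because $t-p$ fixes $o$ at
  $z_i$ for $i\neq1$. If $T'$ belongs to the new walks, take $T=(t-p)T'$.
\end{proof}

\section{Criteria for Factorizability}
\label{sec:criteria}

\subsection{From Factorizations to Walks}
\label{sec:walks}

Given a nonzero $P\in\HH[t]$, a \emph{$P$-walk at $z$} is a walk of length
$v(\nu(P))$ from $o$ to $Po$. For later use, the next statement does not assume
that $M$ is a polynomial. If it is one, the hypothesis on real poles holds
automatically.

\begin{prop}
  \label{prop:localglobal}
  Let $P\in\HH[t]\setminus\{0\}$ and $X\in\HH(t)$. Suppose that every real pole of
  $X$ is a zero of $P$ and that $M=(1+\eps X)P$ is not constant.
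  \begin{enumerate}
  \item[\textup{(a)}] $M$ is a product of linear polynomials if and only if
    \textup{(i)} holds and at every $z$ in the upper half-plane there is a $P$-walk
    $W$ with $X\in\cB(W)$.
  \item[\textup{(b)}] If $X$ is vectorial, the same is true for products of linear
    motion polynomials, with $\cA(W)$ in place of $\cB(W)$.
  \end{enumerate}
  In both cases one can use $\deg M$ factors, and monic ones if $M$ is monic.
\end{prop}

\begin{proof}
  \emph{Necessity.} Let $M=\prod_i(A_i+\eps B_i)$ with $A_i,B_i\in\HH[t]$ of degree
  at most one. Every $A_i$ is nonzero. Put $Y_i=B_iA_i^{-1}$ and
  $P_i=A_1\cdots A_i$. By \eqref{eq:product},
  \[
    X=\sum_i P_{i-1}Y_iP_{i-1}^{-1}.
  \]
  For real $t$, the $i$-th summand has absolute value $|B_i(t)|/|A_i(t)|$. So it
  has at most simple poles on $\R\cup\{\infty\}$, and (i) follows.

  At a non-real point $z$, the real polynomial $\nu(A_i)$ vanishes to order $0$ or
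  $1$. Accordingly, $P_{i-1}o$ and $P_io$ are equal or adjacent. Merging equal
  consecutive vertices gives a $P$-walk $W$. Since $Y_iA_i=B_i\in M_2(\cO)$, the
  $i$-th summand lies in $\cH(P_{i-1}o,P_io)$. Thus $X\in\cB(W)$. If the factors are
  motion polynomials, the summands are traceless, and so $X\in\cA(W)$.

  \emph{Sufficiency.} First assume that $P$ is monic and $X(\infty)=0$. We show by
  induction on $\deg P$ that $M$ is a product of $\deg P$ monic linear factors of
  the required kind. If $P=1$, all $P$-walks have length zero, so $X$ has no poles
  and $X=0$.

  Otherwise choose a zero $z$ of $\nu(P)$ with $\operatorname{Im}z\ge0$. We will
  find $p,q\in\HH$ such that $P=(t-p)P'$ with $P'\in\HH[t]$ and
  $\nu(t-p)=(t-z)(t-\bar z)$. With
  \begin{equation}
    \label{eq:peel}
    Y=q(t-p)^{-1},\qquad X'=(t-p)^{-1}(X-Y)(t-p)
  \end{equation}
  we then have $M=(t-p+\eps q)(1+\eps X')P'$ and $X'(\infty)=0$. At every point
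  other than $z$ and $\bar z$, the polynomial $t-p$ is invertible and $Y$ is
  regular. There the hypotheses pass from $(P,X)$ to $(P',X')$, each walk $W$ being
  replaced by $(t-p)^{-1}W$. It remains to secure the hypotheses at $z$ and, in case
  (b), to make $Y$ vectorial.

  If $z$ is real, then $P(z)=0$. Take $p=z$ and let $q$ be the residue of $X$ at
  $z$. Then $X'$ is regular at $z$, and $Y$ is vectorial if $X$ is.

  Let $z$ be non-real, let $W=(w_0,\dots,w_n)$ be the given $P$-walk, and put
  $W_1=(w_1,\dots,w_n)$. Choose $p$ with $(t-p)o=w_1$ by Lemma~\ref{lem:realize}.
  Represent $W$ by a descending chain of lattices that starts with $\cO^2$ and drops
  by codimension one in each step. Its second member is $(t-p)\cO^2$. Its last
  member is $P\cO^2$, since the two lattices have the same class and the same
  codimension $n$. Hence $P'=(t-p)^{-1}P$ is regular at $z$ and is therefore a
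  polynomial.

  Write $X=Y_1+X_1$ with $Y_1\in\cH(o,w_1)$ and with $X_1\in\cB(W_1)$ in case (a),
  $X_1\in\cA(W_1)$ in case (b). We have
  \[
    M_2(\cO)=\HH[t]+NM_2(\cO)=\HH+(t-p)M_2(\cO).
  \]
  The first equality holds because $\HH+z\HH=M_2(\CC)$, the second by division by
  $t-p$. So $Y_1(t-p)=q+(t-p)H$ for some $q\in\HH$ and $H\in M_2(\cO)$. For this $q$,
  \[
    Y_1-Y=(t-p)H(t-p)^{-1}\in\cE(w_1).
  \]
  Thus $X-Y$ lies in $\cB(W_1)$ or $\cA(W_1)$, respectively, and $(t-p)^{-1}W_1$ is
  a $P'$-walk as required for $X'$. In case (b), $\tr Y=-\tr(X-Y)\in\cO$. The real
  rational function $\tr Y$ then has no poles and vanishes at infinity, so $Y$ is
  vectorial. This completes the induction.

  In general, let $a$ be the leading coefficient of $P$ and $Y_\infty$ the
  polynomial part of $X$. By (i), $\deg Y_\infty\le1$. We have
  \[
    M=(1+\eps Y_\infty)a\cdot\bigl(1+\eps a^{-1}(X-Y_\infty)a\bigr)a^{-1}P .
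  \]
  The case already treated applies to the second factor, since $a$ fixes $o$ and
  $Y_\infty\in\cE(o)$ at every $z$. The first factor is a motion polynomial if $X$
  is vectorial, and it equals $1$ if $M$ is monic. If it is linear, then
  $\deg M=\deg P+1$. If it is constant, we absorb it into the next linear factor.
\end{proof}

Algorithm~\ref{alg:factor} summarizes this proof for monic motion polynomials.
Line~\ref{line:q} is a real linear system for $q$. The walks needed in
Line~\ref{line:walks} are constructed next.

\begin{algorithm}
  \caption{Factorization of a motion polynomial along walks}
  \label{alg:factor}
  \begin{algorithmic}[1]
    \Require A monic motion polynomial $M=(1+\eps X)P$ satisfying (i) and (ii).
    \Ensure Monic linear motion polynomials with product $M$, from left to right.
    \State At each zero $z$ of $\nu(P)$ with $\operatorname{Im}z>0$, find a $P$-walk
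    $W_z$ with $X\in\cA(W_z)$. \label{line:walks}
    \While{$\deg P>0$}
      \State Pick a zero $z$ of $\nu(P)$ with $\operatorname{Im}z\ge0$.
      \If{$z\in\R$}
        \State $p\gets z$, \ $q\gets$ the residue of $X$ at $z$
      \Else
        \State Delete the first vertex of $W_z$; apply Lemma~\ref{lem:realize}(a) to
        the new first vertex to get $p$.
        \State Find $q\in\HH$ with $X-q(t-p)^{-1}\in\cA(W_z)$. \label{line:q}
      \EndIf
      \State Output $t-p+\eps q$. Replace $X$ by $X'$ from \eqref{eq:peel}, and apply
      $(t-p)^{-1}$ to $P$ and to all walks.
    \EndWhile
  \end{algorithmic}
\end{algorithm}

\subsection{Shortest Walks}
\label{sec:shortest}

Fix $z$. Let $x,y$ be vertices at distance $d$ and let $X\in M_2(\CC(t))$. We
attach the following numbers to the triple $(x,y,X)$:
\begin{gather*}
  m=\min\{j\ge0: s^jX\in\cH(x,y)\},\qquad F=\max\bigl(d,f_X(x),f_X(y)\bigr),\qquad
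  k=-v(\det X),\\
  \kappa=\max(0,k-F),\qquad \ell=\ell(x,y,X)=d+2m+2\kappa .
\end{gather*}
From now on $\alpha,\beta,\gamma,\delta$ are the pole orders of the entries of $X$
in an adapted basis. By \eqref{eq:f} and \eqref{eq:H},
\begin{equation}
  \label{eq:mF}
  m=\max(0,\alpha,\beta-d,\gamma,\delta-d),\qquad
  F=\max(d,\alpha,\beta,\gamma+d,\delta).
\end{equation}
Consequently,
\begin{equation}
  \label{eq:bounds}
  m\le F,\qquad k\le\max(\alpha+\delta,\beta+\gamma)\le 2m+d .
\end{equation}
In the rest of this subsection $X$ is traceless, so $\delta=\alpha$. Then $m$ is
the least $j\ge0$ with $s^jX\in\cE(x)+\cE(y)$, and all the numbers above are
symmetric in $x$ and $y$.

\begin{lem}
  \label{lem:invariance}
  Adding a traceless $Y\in\cE(y)$ to $X$ does not change $m$, $F$, or $\kappa$.
\end{lem}

\begin{proof}
  We have $Y\in\cH(x,y)$, $f_Y(y)\le0$, and $f_Y(x)\le d$. This gives the claim for
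  $m$ and $F$. Moreover, $\det(X+Y)=\det X-\tr(XY)+\det Y$. Since $s^FX$ and $Y$ lie
  in the ring $\cE(y)$, the last two terms have pole order at most $F$. So
  $\max(k,F)=F+\kappa$ does not change either.
\end{proof}

\begin{lem}
  \label{lem:step}
  If $y$ and $y'$ are adjacent, then $\ell(x,y',X)=\ell(x,y,X)\pm1$.
\end{lem}

\begin{proof}
  Exchanging $y$ and $y'$ if necessary, we may choose a basis with $x=x_0$, $y=x_d$,
  and $y'=x_{d+1}$. Mark the numbers belonging to $y'$ by a prime. By \eqref{eq:mF},
  $m'\in\{m,m-1\}$ and $F'\in\{F,F+1\}$. If $m'=m-1$, then $\beta-d$ is strictly
  larger than $0$, $\alpha$, and $\gamma$, whence $F'=F=\beta$. Thus at most one of
  $m$ and $F$ changes, and $m'+\kappa'$ equals $m+\kappa$ or $m+\kappa-1$. The
  distance grows by one, and the claim follows.
\end{proof}

These two lemmas will give the lower bound. For the upper bound we split $X$ into
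two nilpotent matrices.

\begin{lem}
  \label{lem:nilpotent}
  Suppose that $F=f_X(x)$. Then there is a vertex $u$ on the path from $x$ to $y$,
  at distance $F-m$ from $x$, a vertex $u_1$ at distance $m$ from $u$, and a vertex
  $u_2$ at distance $\kappa$ from $x$, such that $X\in\cE(u_1)+\cE(u_2)$.
\end{lem}

\begin{proof}
  We begin with an observation. Let $Z$ be nilpotent and $f_Z(w)\le h$ with $h\ge0$.
  Then $Z\in\cE(w')$ for some vertex $w'$ at distance $h$ from $w$. Indeed, a
  lattice representing $w$ has a basis whose first vector is annihilated by $Z$. In
  this basis $Z=Z_{12}E_{12}$, and \eqref{eq:f} shows that its vertex $x_h$ will do.

  Now take a basis adapted to $x,y$. By assumption, $\max(\alpha,\beta,\gamma)=F$.
  Replacing $b_2$ by $b_2+\xi b_1$ with $\xi\in\CC$ keeps the basis adapted and turns
  $X_{12}$ into $X_{12}+2\xi X_{11}-\xi^2X_{21}$. For all but at most two values of
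  $\xi$, this has pole order $F$. So we may assume $\beta=F$. Write $X=Z_1+Z_2$ with
  the nilpotent matrices
  \[
    Z_1=\begin{pmatrix}X_{11}&X_{12}\\-X_{11}^2/X_{12}&-X_{11}\end{pmatrix},\qquad
    Z_2=\begin{pmatrix}0&0\\-\det X/X_{12}&0\end{pmatrix}.
  \]
  Since $\beta-d\le m\le F=\beta$, the vertex $u=x_{F-m}$ lies between $x$ and $y$.
  By \eqref{eq:f} and $\alpha\le m$,
  \[
    f_{Z_1}(u)=\max(\alpha,m,2\alpha-m)=m,\qquad f_{Z_2}(x)=k-F\le\kappa .
  \]
  The observation yields $u_1$ and $u_2$.
\end{proof}

\begin{prop}
  \label{prop:shortest}
  Let $X$ be traceless and $n\equiv d\pmod 2$. There is a walk $W$ of length $n$
  from $x$ to $y$ with $X\in\cA(W)$ if and only if $n\ge\ell$. For $n=\ell$, the walk
  can be chosen so that $X\in\cA(W')$, where $W'$ is $W$ without its last $\kappa$
  steps.
\end{prop}

\begin{proof}
  Let $X\in\cA(W)$, and write $X=Y_0+\dots+Y_n$ with traceless $Y_i\in\cE(w_i)$. Put
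  $X_i=Y_0+\dots+Y_i$. By Lemmas~\ref{lem:invariance} and~\ref{lem:step},
  $\ell(x,w_0,X_0)=\ell(x,x,0)=0$ and
  \[
    \ell(x,w_i,X_i)=\ell(x,w_i,X_{i-1})\le\ell(x,w_{i-1},X_{i-1})+1 .
  \]
  Hence $\ell\le n$.

  For the converse it suffices to treat $n=\ell$, since a walk can be lengthened by
  going back and forth along an edge. Below, an arrow stands for the shortest path
  between two vertices.

  Case 1: $F=f_X(x)$. With the vertices of Lemma~\ref{lem:nilpotent}, take
  \[
    x\to u_2\to x\to u\to u_1\to u\to y .
  \]
  This walk has length $d+2m+2\kappa$. After the visit to $u_1$ there remain
  $2m+d-F$ steps, and this number is at least $\kappa$ by \eqref{eq:bounds}.

  Case 2: $F=f_X(y)$. Apply Lemma~\ref{lem:nilpotent} with $x$ and $y$ exchanged and
  take
  \[
    x\to u\to u_1\to u\to y\to u_2\to y .
  \]
  The length is the same, and $\kappa$ steps remain after the visit to $u_2$.

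  Case 3: $F=d>\max(f_X(x),f_X(y))$. Then $\gamma<0$. Add $E_{21}\in\cE(x)$ to $X$.
  By Lemma~\ref{lem:invariance} and symmetry, $m$, $F$, and $\kappa$ are preserved,
  and the new matrix falls under Case~2. The walk obtained there also serves for
  $X$, because it starts at $x$.
\end{proof}

\subsection{Factorizations of Motion Polynomials}
\label{sec:motion}

We now express the numbers of the previous subsection in terms of
\eqref{eq:data}. The Study condition is not needed for this.

\begin{lem}
  \label{lem:dictionary}
  Let $M=P+\eps D\in\DQ[t]$ with $P\ne0$, and put $e=v(c)$. For the triple
  $(o,Po,X)$ we have
  \[
    v(\nu(P))=d+2e,\qquad m\le e,\qquad v(\Phi)=e+F-m-k .
  \]
\end{lem}

\begin{proof}
  Since $v(Q)=0$ and $Po=Qo$, we have $d=v(\nu(Q))$, which gives the first formula.
  A matrix $Y$ belongs to $\cH(o,Qo)$ if and only if $YQ\in M_2(\cO)$. As $XQ=D/c$,
  we obtain $m=\max(0,e-v(D))=e-v(r)$. Next,
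  \[
    X=\frac{DQ^*}{c\,\nu(Q)},\qquad Q^{-1}XQ=\frac{Q^*D}{c\,\nu(Q)} .
  \]
  Therefore $f_X(o)=e+d-v(DQ^*)$ and $f_X(Qo)=e+d-v(Q^*D)$, so that $F=e+d-v(g)$.
  Finally, $k=2e+d-v(\nu(D))$. Substituting these values into
  $v(\Phi)=v(r)+v(\nu(D))-e-v(g)$ gives the last formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:motion}]
  Fix $z$ in the upper half-plane. By Proposition~\ref{prop:shortest} and
  Lemma~\ref{lem:dictionary}, a $P$-walk $W$ with $X\in\cA(W)$ exists if and only if
  $e\ge m+\kappa$. Since $e\ge m$, this is equivalent to $e\ge m+k-F$, that is, to
  $v(\Phi)\ge0$. The poles of $\Phi\in\R(t)$ are symmetric under complex
  conjugation, so the theorem follows from Proposition~\ref{prop:localglobal}(b).
\end{proof}

\subsection{Factorizations of General Dual Quaternion Polynomials}
\label{sec:general}

We have to see how much larger $\cB(W)$ is than $\cA(W)$. For adjacent vertices
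$u,w$ put
\[
  \cJ(u,w)=s^{-1}\bigl(\cE(u)\cap\cE(w)\bigr).
\]

\begin{lem}
  \label{lem:B}
  Let $W$ be a walk that traverses some edge in both directions, and let $\Gamma$ be
  the subtree formed by its edges.
  \begin{enumerate}
  \item[\textup{(a)}] For every edge $\{u,w\}$ of $\Gamma$ we have
    $\cB(W)=\cA(W)+\cJ(u,w)$. In particular, $s^{-1}\cO I\subset\cB(W)$.
  \item[\textup{(b)}] If $\Gamma$ is not a path, then every traceless element of
    $\cB(W)$ lies in $\cA(W)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) In any basis, both $\cH(x_j,x_{j+1})$ and $\cH(x_{j+1},x_j)$ impose
  $\beta\le j+1$ and $\gamma\le-j$. On the diagonal, the first imposes $\alpha\le0$,
  $\delta\le1$ and the second $\alpha\le1$, $\delta\le0$. Comparison with
  \eqref{eq:f} gives
  \begin{equation}
    \label{eq:J}
    \cJ(x_j,x_{j+1})=\cH(x_j,x_{j+1})+\cH(x_{j+1},x_j)=\cE(x_j)+\cE(x_{j+1})+\Delta,
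  \end{equation}
  where $\Delta$ consists of the diagonal matrices with at most simple poles. Any two
  edges of $\Gamma$ lie on a common path. Using a basis adapted to this path, we see
  from \eqref{eq:J} that $\cA(W)+\cJ(u,w)$ is the same module for all edges of
  $\Gamma$. This module contains every summand of $\cB(W)$. Choosing an edge that is
  traversed in both directions shows that it is contained in $\cB(W)$.

  (b) Let $u$ have three neighbors in $\Gamma$. For each such neighbor $w$, the
  module $\cE(w)$ contains $s^{-1}Z_w$, where $Z_w\in\cE(u)$ is the matrix $E_{12}$ of
  a basis adapted to $u,w$. Modulo $s$, the $Z_w$ are three nonzero nilpotent complex
  $2\times2$ matrices with distinct kernels. They represent three points of the
  smooth conic $\det=0$ and hence span all traceless matrices. It follows that
  $\cJ(u,w)\subset s^{-1}\cE(u)\subset\cA(W)+s^{-1}\cO I$. By (a), an element of
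  $\cB(W)$ has the form $Y+hI$ with $Y\in\cA(W)$. If it is traceless, then
  $h=-\frac12\tr Y\in\cO$, and so it lies in $\cA(W)$.
\end{proof}

\begin{prop}
  \label{prop:general}
  Let $X\in M_2(\CC(t))$, let $x,y$ be vertices at distance $d$, and let $e\ge m$ be
  an integer. There is a walk $W$ of length $d+2e$ from $x$ to $y$ with $X\in\cB(W)$
  if and only if $v(\tr X)\ge-1$ and
  \begin{equation}
    \label{eq:general}
    k\le\max(2,\,e+F-m).
  \end{equation}
\end{prop}

\begin{proof}
  By \eqref{eq:H}, the trace of an element of $\cB(W)$ has at most a simple pole. So
  we assume $v(\tr X)\ge-1$. Note that $d\le F\le e+F-m$.

  If $m=0$, then $k\le d$ by \eqref{eq:bounds}, so \eqref{eq:general} holds. In this
  case $\alpha,\gamma\le0$, $\beta\le d$, and $\delta\le\min(1,d)$. By \eqref{eq:H}
  and \eqref{eq:E}, $X\in\cB(W)$ for every walk $W$ from $x$ to $y$, because such a
  walk contains the step from $x_0$ to $x_1$ if $d\ge1$.

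  Let $m\ge1$. Then $e\ge1$, and Lemma~\ref{lem:B} applies to every walk of length
  $d+2e$ from $x$ to $y$. We first reduce to traceless matrices. Put
  $X_0=X-\frac12(\tr X)I$ and mark its numbers by the index $0$. By
  Lemma~\ref{lem:B}(a), $X\in\cB(W)$ if and only if $X_0\in\cB(W)$. From
  \eqref{eq:mF} and $\det X=\det X_0+\frac14(\tr X)^2$ we get
  \[
    \max(1,m_0)=\max(1,m),\qquad\max(1,F_0)=\max(1,F),\qquad\max(2,k_0)=\max(2,k).
  \]
  If $m_0=0$, then $X_0\in\cE(x)+\cE(y)$ and $k\le\max(2,d)$, so both sides of the
  claimed equivalence are true. Otherwise $m_0=m$ and, by \eqref{eq:bounds},
  $F_0=F$. We may therefore assume that $X$ is traceless and $1\le m\le e$.

  \emph{Sufficiency.} If $k\le e+F-m$, then $m+\kappa\le e$, and
  Proposition~\ref{prop:shortest} gives a walk with $X\in\cA(W)\subset\cB(W)$.
  Otherwise $2\ge k>e+F-m\ge e\ge1$, which forces
  \begin{equation}
    \label{eq:exception}
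    e=m=F=1,\qquad d\le1 .
  \end{equation}
  If $d=1$, then $X\in\cJ(x,y)$ and we take $W=(x,y,x,y)$. If $d=0$, then $sX$ acts
  on $\Lambda_x/s\Lambda_x\cong\CC^2$ and has an invariant line. For the corresponding
  neighbor $w$ we have $X\in\cJ(x,w)$, and we take $W=(x,w,x)$.

  \emph{Necessity.} Let $X\in\cB(W)$. If $\Gamma$ is not a path, then $X\in\cA(W)$ by
  Lemma~\ref{lem:B}(b), and Proposition~\ref{prop:shortest} gives $k\le e+F-m$.

  If $\Gamma$ is a path, choose a basis with $x=x_0$, $y=x_d$, and
  $\Gamma=(x_{-a},\dots,x_{d+b})$. Edges outside the path from $x$ to $y$ are
  traversed at least twice, so $a+b\le e$. By \eqref{eq:J}, $\alpha\le1$,
  $\beta\le d+b$, and $\gamma\le a$. Since $k\le\max(2,\beta+\gamma)$, it suffices to
  show $\beta+\gamma\le e+F-m$. This is clear if $\beta\le d$ and $\gamma\le0$.
  Otherwise \eqref{eq:mF} and $\alpha\le1$ give $m=\max(\beta-d,\gamma)$ and
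  $F\ge m+d$. Then $\beta+\gamma\le d+e\le e+F-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
  Apply Proposition~\ref{prop:general} to $(o,Po,X)$ with $e=v(c)$. The condition on
  the trace is (iii). The number $k$ is the pole order of $\nu(D)/\nu(P)$, so
  \eqref{eq:general} is (iv) by Lemma~\ref{lem:dictionary}. Now use
  Proposition~\ref{prop:localglobal}(a).
\end{proof}

By \eqref{eq:exception}, conditions (ii) and (iv) can differ only at a zero of
$\nu(P)$ of multiplicity two or three. A motion polynomial without such non-real
zeros is therefore a product of linear motion polynomials as soon as it is a
product of linear polynomials of any kind.

\section{Co-Factors of Minimal Degree}
\label{sec:cofactors}

\subsection{Real and Quaternion Co-Factors}

In this subsection, \emph{factorizable} means being a product of linear motion
polynomials. Multiplying $M$ on the right by a nonzero real or quaternion
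polynomial does not change $X$. So no such co-factor helps if (i) fails. Otherwise
we have the following result.

\begin{cor}
  \label{cor:cofactor}
  Let $M$ be a non-constant motion polynomial satisfying \textup{(i)}. Let $g'$ be
  the monic real polynomial of least degree such that $g'\Phi$ has no non-real pole.
  \begin{enumerate}
  \item[\textup{(a)}] For nonzero $S\in\R[t]$, the polynomial $MS$ is factorizable if
    and only if $g'$ divides $S$.
  \item[\textup{(b)}] If $T\in\HH[t]$ and $MT$ is factorizable, then $g'$ divides
    $\nu(T)$. There is a monic $T\in\HH[t]$ with $\nu(T)=g'$ such that $MT$ is
    factorizable.
  \end{enumerate}
\end{cor}

\begin{proof}
  (a) We may take $S$ monic. Passing to $MS$ multiplies each of $c$, $r$, $g$, and
  $D$ by $S$. It thus replaces $\Phi$ by $S\Phi$, and Theorem~\ref{th:motion} applies.

  (b) The polynomial $T^*$ is a constant times a product of linear quaternion
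  polynomials. Hence, if $MT$ is factorizable, so is $MTT^*=M\nu(T)$, and (a) gives
  $g'\mid\nu(T)$.

  For existence, let $z$ be a pole of $\Phi$ of order $j>0$ in the upper half-plane,
  and put $n=v(\nu(P))$. By Lemma~\ref{lem:dictionary}, $j=m+\kappa-e\le\kappa$ and
  $\ell(o,Po,X)=n+2j$. Remove the last $j$ steps from the shortest walk of
  Proposition~\ref{prop:shortest}. We obtain a walk $W'$ of length $n+j$ from $o$ to
  some vertex $w$, with $X\in\cA(W')$. The removed steps, reversed and transformed by
  $P^{-1}$, form a walk of length $j$ from $o$ to $P^{-1}w$.

  Lemma~\ref{lem:realize}(b) provides a monic $T$ with $\nu(T)=g'$ and $PTo=w$ at each
  of these poles. There $W'$ is a $PT$-walk. At all other points $To=o$, and the
  $P$-walks from the proof of Theorem~\ref{th:motion} are $PT$-walks. By
  Proposition~\ref{prop:localglobal}(b), $MT=(1+\eps X)PT$ is factorizable.
\end{proof}

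For bounded, reduced, monic $M$, the ``if'' part of (a) is
\cite[Corollary~3]{lsss}, and the ``only if'' part answers the question posed after
it. The motion polynomials describing the same parametrized motion as a reduced $M$
are its real polynomial multiples. So the least number of linear factors that can
generate this motion is exactly $\deg M+\deg g'$.

\subsection{Motions with a Prescribed Trajectory}

Consider a non-constant rational curve $C=(C_1\qi+C_2\qj+C_3\qk)/C_0$ with
$C_i\in\R[t]$ and $\gcd(C_0,\dots,C_3)=1$. It is \emph{bounded} if it has no pole on
$\R\cup\{\infty\}$. Its degree and its \emph{circularity} are then
\[
  \deg C=\deg C_0,\qquad \crc C=\tfrac12\deg\gcd(C_0,\,C_1^2+C_2^2+C_3^2).
\]
Under a motion polynomial $M$, the origin traces the curve
$(PD^*-DP^*)/\nu(P)=-2X$. Li, Schicho, and Schr\"ocker \cite{lss-kempe} generate
every bounded curve with $n=\frac32\deg C-2\crc C$ linear factors and obtain from
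them a linkage with $3n+1$ joints. We show that their $n$ cannot be lowered for any
curve.

\begin{cor}
  \label{cor:curve}
  For every bounded rational curve $C$, the least number of linear motion polynomials
  whose product moves the origin along $C$, with the given parametrization, is
  $\frac32\deg C-2\crc C$.
\end{cor}

\begin{proof}
  Here $X=-C/2$ is given and $P$ is free. Let $z$ be a zero of $C_0$ in the upper
  half-plane. Put $\mu=v(C_0)=f_X(o)$ and $\sigma=v(C_1^2+C_2^2+C_3^2)$. Then
  $k=2\mu-\sigma$, and
  \[
    n_z:=\max(\mu,2k-\mu)=3\mu-2\min(\mu,\sigma).
  \]
  The sum of the $n_z$ is $\frac32\deg C-2\crc C$.

  We claim that $\ell(o,y,X)\ge n_z$ for every vertex $y$. In an adapted basis,
  $\mu=\max(\alpha,\beta,\gamma)\le m+d\le\ell$. It remains to show $2k-\mu\le\ell$.
  If $d\ge\mu$, we use $k\le\max(2\alpha,\beta+\gamma)\le\mu+m$ and get
  $2k-\mu\le d+2m\le\ell$. If $d<\mu$, each of $d$, $\alpha$, and $\gamma+d$ is at most
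  $m+d\le m+(d+\mu)/2$, and $\beta\le\min(\mu,m+d)$ satisfies the same final bound.
  Hence $2F\le2m+d+\mu$, and $\ell\ge d+2m+2(k-F)\ge2k-\mu$.

  If $(1+\eps X)P$ is a product of $n$ linear motion polynomials,
  Propositions~\ref{prop:localglobal} and~\ref{prop:shortest} now give
  \[
    n\ge\deg P\ge\sum_z v_z(\nu(P))\ge\sum_z n_z .
  \]

  To attain the bound, apply Lemma~\ref{lem:nilpotent} with $x=y=o$, where
  $F=m=\mu$. The walk $W$ given by $o\to u_2\to o\to u_1$ has length
  $2\kappa+\mu=n_z$ and satisfies $X\in\cA(W)$. By Lemma~\ref{lem:realize}(b), there
  is a monic $P$ of degree $\sum_z n_z$ for which all these walks are $P$-walks. At
  the other points of the upper half-plane $X$ is regular, and the walk of length
  zero suffices. Proposition~\ref{prop:localglobal}(b) finishes the proof.
\end{proof}

\subsection{Two Examples}

Let $N=t^2+1$.

\begin{example}
  The motion polynomial $M=tN+\eps\qi$ is unbounded. We have $c=tN$, $r=g=1$,
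  $X=\qi/(tN)$, and $\Phi=1/(tN)$. Condition (i) holds and $g'=N$. Thus $MS$ is a
  product of linear motion polynomials exactly for the nonzero multiples $S$ of $N$.
  Optimal co-factors are displayed in
  \begin{align*}
    M(t-\qk)&=(t+\eps\qi)(t+\qk)(t-\qk-\tfrac12\eps\qi)^2,\\
    MN&=(t+\eps\qi)(t+\qk)(t-\qk-\tfrac12\eps\qi)^2(t+\qk).
  \end{align*}
  At the zero of $N$ in the upper half-plane we have $d=0$, $m=F=1$, and $k=2$, so
  $\ell=4$. The second factorization follows the shortest walk
  $(o,(t+\qk)o,o,(t-\qk)o,o)$, and the first one omits its last step. Since $k=2$,
  Theorem~\ref{th:general} shows that $M$ itself splits if other linear factors are
  allowed. Indeed,
  \[
    M=(t+\eps\qi)(t-\qi-\tfrac12\eps\qi)(t+\qi-\tfrac12\eps\qi).
  \]
\end{example}

\begin{example}
  For $a\ge1$, $b\ge0$, and $j\ge0$ consider the motion polynomial
  \[
    M=N^j(N^a+\eps\qi)(t-\qi)^b .
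  \]
  The case $(a,b,j)=(1,2,0)$ is factorized in \cite[Section~3.6]{lsss}. In general,
  $c=N^{a+j}$, $r=N^j$, $g=N^{j+\min(a,b)}$, and $\nu(D)=N^{b+2j}$. Hence
  $\Phi=N^{j+b-a-\min(a,b)}$, and $M$ is a product of linear motion polynomials if
  and only if
  \[
    j\ge\min(a,\,2a-b).
  \]
  Since $\nu(D)/\nu(P)=N^{-2a}$, it is a product of arbitrary linear polynomials if
  and only if this inequality holds or $a=1$.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

Theorems~\ref{th:motion} and~\ref{th:general} decide for every polynomial over the
dual quaternions whether it splits into linear factors, with or without the Study
condition on the factors. The conditions can be tested by greatest common divisor
computations, and the proofs produce a factorization once the zeros of the norm are
known. Corollaries~\ref{cor:cofactor} and~\ref{cor:curve} give the exact number of
linear factors needed for a rational motion and for a bounded rational trajectory.
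These are optimality statements for chains obtained by factorization; they do not
bound the size of linkages built by other methods.

The corresponding problem for spinor polynomials, also raised in \cite{lsss}, is not
treated here. Our passage from walks to factorizations rests on
Lemma~\ref{lem:realize}(a), by which every step in the tree comes from a monic
linear polynomial. An extension to other groups would need a replacement for this
property.

\end{document}
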